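\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbb I}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\varphi}

\begin{document}

\title[First-passage times over boundaries of critical order]
{First-passage times over boundaries of critical order for random walks
with non-identically distributed increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be a random walk with independent, not necessarily identically
distributed increments such that $S_n/b_n$ converges to a normal law or to
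a stable law with full support, and let $g_n/b_n\to c\in\mathbb R$. We give
a necessary and sufficient condition for the probability of staying above
$\{g_n\}$ to be regularly varying with the exponent of the limiting process,
and for the conditioned walk to converge to the corresponding meander. We
also describe the limits that arise when the condition fails. The Lindeberg
condition alone is sufficient for every $c<1$, and for no $c\ge1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Given independent random variables $X_1,X_2,\ldots$ and real numbers
$g_1,g_2,\ldots$, put
$$
S_n:=X_1+\ldots+X_n,\qquad T_g:=\min\{n\ge1:S_n\le g_n\}.
$$
We are interested in the tail of $T_g$ and in the shape of the walk on the
event $\{T_g>n\}$.

The starting point is a theorem of Denisov, Sakhanenko and Wachtel
\cite{DSW18}; see also the lecture notes \cite{DW26}. Suppose that
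$\E X_k=0$, that the Lindeberg condition holds, and that $g_n=o(B_n)$,
where $B_n^2:=\E S_n^2$. They proved that, if $\Pr(T_g>n)$ never vanishes,
\begin{equation}\label{DSW}
\Pr(T_g>n)\sim\sqrt{\frac2\pi}\,\frac{\E[S_n-g_n;T_g>n]}{B_n},
\end{equation}
that the expectation is a slowly varying function of $B_n$, and that the
conditioned walk converges to the Brownian meander.

Both the moment assumption and the assumption on the boundary have been
relaxed in special cases.
\begin{itemize}
\item For asymptotically stable walks with i.i.d.\ increments, boundaries
negligible with respect to the norming sequence are treated in \cite{DSW19}.
\item Sakhanenko \cite{Sakh23} asked whether \eqref{DSW} has an analogue when
the central limit theorem holds but the variances may be infinite. He
obtained one for a class of symmetric increments.
\item For i.i.d.\ increments with $\E X_1^2\log(1+|X_1|)<\infty$ and
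$g_n\sim c\sqrt n$, $c\le0$, regular variation of the tail and a conditional
limit theorem go back to Greenwood and Perkins \cite{GP83}.
\item Denisov, Sakhanenko, Terveer and Wachtel \cite{DSTW} reached all real
$c$ for i.i.d.\ increments and the exact boundaries $c\sqrt{n+b}-a$. Assuming
$\E|X_1|^{2+\delta}+\E|X_1|^{p(c)}<\infty$, with $p(c)$ as defined below,
they found the asymptotics including the constant. They announce a sequel on
general boundaries. We have not seen it, and it may overlap with the i.i.d.\
finite variance case of our results.
\end{itemize}

In this paper we assume only a limit theorem for $S_n/b_n$ and the
convergence of $g_n/b_n$, and we decide exactly when the universal behaviour
occurs. The only obstruction is a single large jump at the beginning of the
trajectory.

From \cite{DSW18} we take the plan of stopping the walk at a high level and
applying the functional limit theorem from there on. The use of positive
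correlations comes from \cite{GP83,DSW18}, and the passage to logarithmic
time from Breiman \cite{Br67}. We do not use the martingale property, on
which \eqref{DSW} rests. Instead we show that a walk which climbs high early
and survives does so in one jump (Lemma~\ref{L.jump}), and that all low
starting points lead to the same meander (Lemma~\ref{L.entr}).

\subsection{Statement of main results}
Let $0=b_0<b_1<b_2<\ldots$ satisfy $b_n\to\infty$ and $b_{n+1}/b_n\to1$.
Throughout the paper we assume that
\begin{equation}\label{ass}
\frac{S_n}{b_n}\Rightarrow\xi,\qquad \frac{g_n}{b_n}\to c\in\mathbb R,
\qquad \Pr(T_g>n)>0\ \text{ for all }n,
\end{equation}
where $\xi$ has a stable law of index $\alpha\in(0,2]$ whose support is
$\mathbb R$. If $\alpha=2$ we take $\xi$ standard normal. We say that $\xi$
\emph{has positive jumps} if its L\'evy measure charges $(0,\infty)$.

It is convenient to measure time by the norming sequence. Set $Z_0:=0$,
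$Z_n:=S_n-g_n$ and, for $r>0$,
$$
n(r):=\max\{k:b_k\le r\},\qquad z_r(t):=\frac{Z_{n(rt)}}r,\qquad
Q(r):=\Pr(T_g>n(r)).
$$
The limit of $z_r$ is the process $Y$ with independent increments for which
$Y(t)$ is distributed as $t(\xi-c)$. In the normal case $Y(t)=W(t^2)-ct$,
where $W$ is a Brownian motion. For $s\ge0$ and $x>0$ let $\Pr_{s,x}$ be the
law of the path $y(u)=x+Y(u)-Y(s)$, $u\ge s$, and write $\{\tau>t\}$ for
$\{\inf_{s\le u\le t}y(u)>0\}$. Put $\Psi(x):=\Pr_{0,x}(\tau>1)$.

\begin{proposition}\label{P.lim}
There exist a number $p=p(c)\in(0,\infty)$, a positive non-decreasing
function $h$, a probability measure $\nu$ on $(0,\infty)$ and a law $\M$ on
$D[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $\Pr_{1,x}(\tau>t)\sim h(x)t^{-p}$ and
$\Pr_{1,x}(y(t)/t\in\cdot\mid\tau>t)\to\nu$.
\item[(ii)] As $x\to0$, $\Pr_{0,x}(\,\cdot\mid\tau>1)$ converges to $\M$ on
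every interval $[s,1]$, $s>0$. Under $\M$, $y(0)=0$ and $y(1)$ has the law
$\nu$.
\item[(iii)] $\Psi(x)\asymp\min\{x^p,1\}$ and $h(x)\le C(1+x^p)$.
\item[(iv)] If $\xi$ has positive jumps, then $p<\alpha$.
\end{enumerate}
\end{proposition}

We call $\M$ the \emph{meander}. In the normal case $p$ and $h$ are known
explicitly (Uchiyama \cite{U80}; see \cite[Sections 1 and 2]{DSTW}). Let
$\psi_p(x):=e^{x^2/4}D_p(x)$, where $D_p$ is the parabolic cylinder function.
Then $p(c)$ is the smallest positive root of $p\mapsto\psi_p(c)$, and $h(x)$
is a multiple of $\psi_{p(c)}(x+c)$. The function $p(c)$ is strictly
increasing, with $p(0)=1$ and $p(1)=2$. For $c=0$ we have
$h(x)=\sqrt{2/\pi}\,x$, and under $\M$ the process $y(\sqrt t)$ is the
Brownian meander \cite{DIM77}.

\begin{theorem}\label{T1}
Assume \eqref{ass}. The following statements are equivalent.
\begin{enumerate}
\item[(a)] Early large jumps are negligible:
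\begin{equation}\label{J}
\lim_{s\to0}\limsup_{n\to\infty}\frac1{\Pr(T_g>n)}
\sum_{k:\,b_k\le sb_n}\Pr(T_g\ge k)\Pr(X_k>b_n)=0.
\end{equation}
\item[(b)] The function $U_g(r):=r^pQ(r)$ is slowly varying. (Note that
$\Pr(T_g>n)=U_g(b_n)b_n^{-p}$.)
\item[(c)] Conditioned on $\{T_g>n\}$, $(S_n-g_n)/b_n$ converges weakly
to $\nu$.
\item[(d)] Conditioned on $\{T_g>n\}$, $z_{b_n}$ converges weakly in
$D[0,1]$ to $\M$.
\end{enumerate}
If $\xi$ has no positive jumps, in particular if $\xi$ is normal, then
\eqref{J} is equivalent to
\begin{equation}\label{J0}
\sum_{k\le n}\Pr(T_g\ge k)\Pr(X_k>b_n)=o(\Pr(T_g>n)).
\end{equation}
\end{theorem}

Condition \eqref{J} involves $T_g$. Except for one critical value of $p$, it
can be read off from the unconditioned walk. Define, with $\sup\emptyset:=0$,
$$
q^*:=\sup\Big\{q>0:\sup_n\E(S_n^+/b_n)^q<\infty\Big\}.
$$

\begin{theorem}\label{T2}
Assume \eqref{ass}. If $p(c)<q^*$, then {\rm(a)--(d)} hold and
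\begin{equation}\label{main}
\Pr(T_g>n)\sim\E\Big[h\Big(\frac{S_n-g_n}{b_n}\Big);T_g>n\Big].
\end{equation}
If $p(c)>q^*$, then {\rm(a)--(d)} fail.
\end{theorem}

The Lindeberg condition gives the first relation in \eqref{ass} with
$b_n=B_n$, and also $q^*\ge2=p(1)$. Hence we have

\begin{corollary}\label{C.lind}
Let $\E X_k=0$ and $0<\E X_k^2<\infty$, let the Lindeberg condition hold, and
let $\Pr(T_g>n)>0$ for all $n$. If $g_n/B_n\to c<1$, then {\rm(a)--(d)} and
\eqref{main} hold with $b_n=B_n$.
\end{corollary}

For $c=0$ this is the main result of \cite{DSW18}, and \eqref{main} becomes
\eqref{DSW}. The range $c<1$ cannot be enlarged, even for i.i.d.\ increments;
see Theorem~\ref{T4} and Example~\ref{Ex}. Theorems~\ref{T1} and \ref{T2} also
answer the question of \cite{Sakh23} without symmetry. For normal $\xi$ and
$c=0$, condition \eqref{J0} is necessary and sufficient for (b)--(d), and
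\eqref{DSW} holds with $b_n$ in place of $B_n$ as soon as $q^*>1$.

Theorem~\ref{T1} will be deduced from a description of all possible limits,
which needs nothing beyond \eqref{ass}. Introduce the measures
$$
\Lambda_{r,s}(dx):=\frac1{Q(r)}\sum_{k\le n(sr)}\Pr(T_g\ge k)
\Pr(X_k/r\in dx),\qquad x>0.
$$
By a \emph{test function} we mean a continuous function on $[0,\infty]$ which
vanishes near zero. We write $\mu(f)$ for $\int f\,d\mu$. Under
$\Pr_{s,\infty}$ the path is identically $\infty$, so $\Psi(\infty)=1$.

\begin{theorem}\label{T3}
Assume \eqref{ass}. Every sequence $r\to\infty$ has a subsequence along which
the following holds, for some measure $\Lambda$ on $(0,\infty]$ with
$a:=1-\Lambda(\Psi)\ge0$. For every test function $\ff$,
\begin{equation}\label{Lam}
\lim_{s\to0}\limsup_r|\Lambda_{r,s}(\ff)-\Lambda(\ff)|=0.
\end{equation}
For every $t>0$,
\begin{equation}\label{ratio}
\frac{Q(tr)}{Q(r)}\to at^{-p}+\int\Psi(x/t)\Lambda(dx).
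\end{equation}
For every $s\in(0,1)$, the law of $z_r$ given $\{T_g>n(r)\}$ converges weakly
in $D([s,1],[-\infty,\infty])$ to
\begin{equation}\label{mix}
a\M+\int\Pr_{0,x}(\,\cdot\,;\tau>1)\Lambda(dx).
\end{equation}
\end{theorem}

\subsection{Identically distributed increments}

\begin{theorem}\label{T4}
Assume \eqref{ass} and let the $X_k$ be i.i.d.
\begin{enumerate}
\item[(i)] We have $q^*=\sup\{q:\E(X_1^+)^q<\infty\}\ge\alpha$. In
particular, {\rm(a)--(d)} hold for every $c\in\mathbb R$ if $\xi$ has
positive jumps, and for every $c<1$ if $\xi$ is normal.
\item[(ii)] Let $\Pr(X_1>x)$ be regularly varying with index $-\beta$. If
$\beta\ge p$, then {\rm(a)--(d)} hold. If $\beta<p$, then they fail and
$$
\Pr(T_g>n)\sim C_\beta\,\E[T_g\wedge n]\,\Pr(X_1>b_n),\qquad
C_\beta:=\beta\int_0^\infty\Psi(x)x^{-\beta-1}dx.
$$
In this case the conditioned walk converges to \eqref{mix} with $a=0$ and
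$\Lambda(dx)=C_\beta^{-1}\beta x^{-\beta-1}dx$.
\end{enumerate}
\end{theorem}

Taking $2<\beta<p(c)$, we see that Corollary~\ref{C.lind} is false for every
$c>1$. Taking $\beta=p$, we see that (a)--(d) may hold when $p=q^*$. They may
also fail there.

\begin{example}\label{Ex}
We construct i.i.d.\ increments with zero mean and unit variance for which
(a)--(d) fail when $g_n=\sqrt n$. Let
$$
X_1=\zeta_0+\sum_{j\ge1}x_j(I_j-\pi_j),\qquad x_j^2\pi_j(1-\pi_j)=2^{-j-1}.
$$
Here $x_j>0$, all summands are independent, $\zeta_0=\pm2^{-1/2}$ with equal
probabilities, and $I_j$ is Bernoulli with parameter $\pi_j$. Put
$n_j:=\lfloor x_j^2/4\rfloor$ and $\pi_0:=1$.

Suppose that $\pi_1,\ldots,\pi_{j-1}$ have been chosen. Let $T^{(j)}$ be the
passage time over $\sqrt n$ for the walk in whose increments only $\zeta_0$
and the first $j-1$ terms of the series are kept. These increments are bounded
and have variance less than $1$. So for this walk $c>1$ and $q^*=\infty$, and
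$n\Pr(T^{(j)}>n)\to0$ by Theorem~\ref{T2} (or trivially, if the probability
vanishes). Since $n_j\pi_j\to2^{-j-3}$ as $\pi_j\to0$, we can choose
$\pi_j\le\pi_{j-1}/4$ so small that $x_j>4j$ and $\Pr(T^{(j)}>n_j)\le\pi_j$.

Until one of the indicators $I_i$, $i\ge j$, takes the value $1$, the full
walk lies below the reduced one. Therefore
$$
\Pr(T_g>n_j)\le\Pr(T^{(j)}>n_j)+\sum_{k\le n_j}\Pr(T_g\ge k)\sum_{i\ge j}\pi_i
\le3\pi_j\E[T_g\wedge n_j].
$$
On the other hand, $X_1\ge x_jI_j-2$, and so $\Pr(X_1>\sqrt{n_j})\ge\pi_j$.
Thus \eqref{J0} fails along $\{n_j\}$.
\hfill$\diamond$
\end{example}

\subsection{Asymptotic behaviour of $U_g$}
A polynomial rate in \eqref{ass} makes $U_g$ asymptotically constant.

\begin{theorem}\label{T5}
Assume \eqref{ass} with $\E X_k=0$ and $b_n=B_n$. Suppose that $p(c)<q^*$ and
that, for some $\gamma,\delta>0$,
$$
\sum_{k\le n}\E|X_k|^{2+\delta}=O(B_n^{2+\delta-\gamma}),\qquad
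g_n=cB_n+O(B_n^{1-\gamma}).
$$
Then $B_n^{p(c)}\Pr(T_g>n)$ has a finite positive limit.
\end{theorem}

This extends the power asymptotics of \cite{DSTW} to non-identically
distributed increments and to general boundaries. It does not contain the
result of \cite{DSTW}, which allows $p(c)=q^*$ and identifies the constant.
We have no necessary and sufficient condition for the convergence of $U_g$.
Nor do we treat limits $\xi$ which are not stable or are supported by a
half-line.

\section{Proof of Proposition~\ref{P.lim}}

\subsection{The exponent}
We have $Y(t)=L(t^\alpha)+e(t)$, where $L$ is the L\'evy process with $L(1)$
distributed as $\xi$, and $e$ is a continuous function. The processes
$Y(r\,\cdot)$ and $rY(\cdot)$ have the same law. We shall use three further
facts, in which $0\le s<t$.
\begin{enumerate}
\item[(Y1)] $Y(t)-Y(s)$ is distributed as $(t^\alpha-s^\alpha)^{1/\alpha}\xi$
plus a constant bounded by $Ct$. In particular, it has a bounded density.
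\item[(Y2)] With positive probability, $Y(\cdot)-Y(s)$ stays on $[s,t]$ in any
given uniform neighbourhood of any continuous function vanishing at $s$.
\item[(Y3)] The law of $\inf_{s\le u\le t}(Y(u)-Y(s))$ has no atoms in
$(-\infty,0)$.
\end{enumerate}
For (Y2) we use Simon's theorem \cite{Si01}, see \cite[Proposition 1.1]{AD09}.
It says that a L\'evy process which has unbounded variation, or arbitrarily
small jumps of both signs, stays in $[-\ee,\ee]$ during $[0,1]$ with positive
probability for every $\ee>0$. This applies to $L$ plus any linear drift, and
piecewise linear approximation gives (Y2). For (Y3), take $s'\in(s,t)$. The
infimum over $[s',t]$ has a density, because $Y(s')-Y(s)$ has one. The infimum
over $[s,s']$ tends to zero as $s'\downarrow s$.

Put $\omega(s,\delta):=\Pr(\sup_{u,v\le s}|Y(u)-Y(v)|\ge\delta)$. Then
$\omega(s,\delta)<1$ by (Y2), and $\omega(s,\delta)\to0$ as $s\to0$.

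We also use the Harris inequality: increasing events determined by independent
real random variables are positively correlated. By approximation on finite
grids and (Y3), it applies to $\{\tau>t\}$ and $\{y(t)\ge z\}$.

For $t\ge1$ and $x>0$ define
$$
K_tf(x):=\E_{1,x}[f(y(t)/t);\tau>t],\qquad H(t,x):=K_t1(x).
$$
By self-similarity, $K_{tt'}=K_tK_{t'}$. Clearly $H(t,x)$ is non-decreasing
in $x$.

\begin{lemma}\label{L.p}
There is $p\in[0,\infty)$ such that $H(t,1)=t^{-p+o(1)}$ and
$\sup_tt^pH(t,x)<\infty$ for every $x$. If $\xi$ has positive jumps, then
$p<\alpha$.
\end{lemma}

\begin{proof}
By (Y1), $c_0:=\inf_{t\ge2}\Pr(Y(t)-Y(1)\ge t)>0$. The Harris inequality
gives, for $t,t'\ge2$,
$$
H(tt',1)\ge\Pr_{1,1}(\tau>t,\,y(t)\ge t)H(t',1)\ge c_0H(t,1)H(t',1).
$$
By Fekete's lemma, $H(t,1)=t^{-p+o(1)}$ for some finite $p\ge0$, and
$c_0H(t,1)\le t^{-p}$ for $t\ge2$. The bound extends to every $x$, because
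$H(2t,1)\ge K_2(1,[x,\infty))H(t,x)$ and the first factor is positive by (Y2).

Let the L\'evy measure of $(t,\infty)$ be $c_+t^{-\alpha}$ with $c_+>0$.
Consider the event that the path is positive before time $u$, jumps by more
than $t$ at $u$, and oscillates by less than $t$ on $[u,t]$. These events are
disjoint for different $u$ and imply $\{\tau>t\}$. By the compensation formula,
$$
t^\alpha H(t,1)\ge c_+(1-\omega(1,1))\int_1^tH(u,1)\,d(u^\alpha).
$$
So $t^\alpha H(t,1)$ is bounded away from zero. Inserting this bound into the
integral, we get $t^\alpha H(t,1)\to\infty$. Hence $p<\alpha$.
\end{proof}

\subsection{The spectral gap}
If $\xi$ has no positive jumps, all moments of $\xi^+$ are finite. So, by
Lemma~\ref{L.p}, we can in every case fix $q>p$ with $\E(\xi^+)^q<\infty$. Put
$$
w(x):=1+x^q,\qquad \|f\|:=\sup_{x>0}|f(x)|/w(x).
$$
The next lemma is a Lyapunov-type result on quasi-stationarity; see
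\cite{CV23} for general criteria of this kind and \cite{HKW20} for
autoregressive sequences. We give a direct proof.

\begin{lemma}\label{L.gap}
We have $p>0$. There exist a positive non-decreasing function $h$ with
$\|h\|<\infty$ and an absolutely continuous probability measure $\nu$ with
$\nu(w)<\infty$, such that $\nu(h)=1$, $K_th=t^{-p}h$, $\nu K_t=t^{-p}\nu$ and
\begin{equation}\label{gap}
\sup_{\|f\|\le1}\|t^pK_tf-\nu(f)h\|\to0\qquad\text{as }t\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: bounded powers.}
Under $\Pr_{1,x}$ we have $y(t)/t=x/t+D$, where $D:=(Y(t)-Y(1))/t$. Let
$J=[\kappa_1,\kappa_2]$ with $0<\kappa_1<1<\kappa_2$. Then
$$
K_t(w\I_{J^c})(x)\le2\sup_z\Pr(z<D<z+\kappa_1)+2(2x/t)^q
+2\E[(2D)^q;2D>\kappa_2].
$$
Fix $t=\theta\ge2$ with $2^{q+1}\theta^{p-q}\le1/4$. Then choose $J$ so that
the first and third terms add up to at most $\theta^{-p}/4$. Set
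$$
R:=\theta^pK_\theta,\qquad Nf:=R(f\I_{J^c}),\qquad Gf:=R(f\I_J).
$$
Thus $\|N\|\le1/4$ and $|Gf|\le w(\kappa_2)\|f\|R1$. The numbers
$u_k:=R^k1(\kappa_2)$ are bounded by Lemma~\ref{L.p}, and
$\|GR^{k-1}G\|\le Cu_k$ by monotonicity. Expanding $(N+G)^n$ according to the
first and the last factor $G$, we get
\begin{equation}\label{pow}
\|R^n\|\le C(n+1)4^{-n}+C\sum_{k=1}^{n-1}(n-k)4^{-(n-k)}u_k.
\end{equation}
In particular, $\sup_n\|R^n\|<\infty$.

\emph{Step 2: the eigenfunction.}
Since $(R^n1(1))^{1/n}\to1$, we have $\|R^n\|\ge1$ for all $n$. Summing
\eqref{pow} over $n$, we see that $\liminf n^{-1}\sum_{k\le n}u_k>0$. The
functions $n^{-1}\sum_{k\le n}R^k1$ are non-decreasing and bounded by $Cw$. By
Helly's theorem a subsequence converges pointwise to a function $h$ with
$h(\kappa_2)>0$. Dominated convergence gives $Rh=h$, and then (Y2) gives $h>0$
everywhere.

\emph{Step 3: convergence of $R^n$.}
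Consider the Markov kernel $\Pi f:=R(hf)/h$ and the function $V:=w/h$, which
is bounded away from zero. We have
$$
\Pi V=\frac{Nw+Gw}h\le\frac V4+\frac{w(\kappa_2)}{h(\kappa_1)}.
$$
So there is $C_0$ such that $\Pi^mV\le V/4+C_0$ for all $m\ge1$. We claim
that, for some $m$ and $\ee\in(0,1)$,
\begin{equation}\label{overlap}
\Pi^m(x,\cdot)\wedge\Pi^m(x',\cdot)\text{ has mass at least }\ee
\quad\text{if }V(x)+V(x')\le8C_0.
\end{equation}

Choose an open interval $I$ so short and so far to the right that
$K_\theta(x,\cdot)\wedge K_\theta(x',\cdot)$ has mass at least $1/2$ for
$x,x'\in I$. This is possible because translation of a density is continuous
in $L^1$ and $H(\theta,x)\to1$ as $x\to\infty$. The densities are bounded, so
half of this mass lies to the right of some fixed positive point. Hence the
mass of $\Pi(x,\cdot)\wedge\Pi(x',\cdot)$ is bounded away from zero for
$x,x'\in I$. Next, (Y2) and compactness give $\inf_{x\in J}\Pi^i(x,I)>0$ for
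each $i\ge1$. Finally, the $\Pi$-chain avoids $J$ during $l$ steps with
probability $N^lh(x)/h(x)\le C4^{-l}V(x)$. If $l$ is large, this is at most
$1/2$ on $\{V\le8C_0\}$. So $\Pi^{l+1}(x,I)$ is bounded away from zero on that
set, and \eqref{overlap} holds with $m=l+2$.

We now use the contraction argument of Hairer and Mattingly \cite{HM11}. Put
$$
\eta:=\frac{\ee}{2C_0},\qquad v:=V(x)+V(x'),\qquad
d(x,x'):=(2+\eta v)\I\{x\ne x'\}.
$$
Couple $\Pi^m(x,\cdot)$ and $\Pi^m(x',\cdot)$ maximally. The mean of $d$ is
then at most $2-\ee+\eta v/4$ if $v\le8C_0$, and at most $2+\eta v/2$ if
$v>8C_0$. In both cases it is at most $\gamma\,d(x,x')$ with a fixed
$\gamma<1$. Thus $\Pi^m$ is a strict contraction on probability measures for
the complete metric $\int(1+\eta V)\,d|\mu-\mu'|$. Its unique fixed point
$\mu_*$ is $\Pi$-invariant, and
$|\Pi^nf-\mu_*(f)|\le C\gamma^{n/m}V$ whenever $|f|\le V$.

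Put $\nu(dx):=\mu_*(dx)/h(x)$, so that $\nu(w)=\mu_*(V)<\infty$, and rescale
$h$ so that $\nu$ has mass one. Then $\nu(h)=1$, and \eqref{gap} holds along
$t=\theta^n$.

\emph{Step 4: all $t$.}
The operators $t^pK_t$ commute with $R$, and by (Y1) they are uniformly
bounded for $t\in[1,\theta]$. From $t^pK_th=R^nt^pK_th$ and Step 3 we get
$t^pK_th=\chi(t)h$ for some number $\chi(t)$. The function $\chi$ is
multiplicative and bounded, and $\chi(\theta)=1$. Hence $\chi\equiv1$. This
gives \eqref{gap}, and \eqref{gap} gives $\nu K_t=t^{-p}\nu$. The last
equality shows that $\nu$ has a density and that
$\theta^{-p}=\nu(K_\theta1)<1$.
\end{proof}

\subsection{The meander}
For $0<s\le t$ and a bounded measurable functional $F$ of the path on $[s,t]$,
put
$$
\M_t(F):=s^{-p}\int\E_{s,sx}[F;\tau>t]\,\nu(dx).
$$
Since $\nu K_u=u^{-p}\nu$, this value does not change when $s$ is decreased.
We thus obtain a measure $\M_t$ of mass $t^{-p}$ on positive c\`adl\`ag paths
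on $(0,t]$. Set $\M:=\M_1$. Under $\M$, the endpoint $y(1)$ has the law $\nu$.

A path that is alive when it exceeds $\delta$ before time $s$ is alive and
above $\delta/2$ at time $s$ with conditional probability at least
$1-\omega(s,\delta/2)$. Apply this on $[s',s]$ and let $s'\to0$. We obtain
$$
\M\Big(\sup_{0<u\le s}y(u)>\delta\Big)
\le\frac{s^{-p}\nu((\delta/2s,\infty))}{1-\omega(s,\delta/2)}=O(s^{q-p})
\qquad\text{as }s\to0.
$$
So $y(0+)=0$ almost surely, and $\M$ is a law on $D[0,1]$.

\begin{lemma}\label{L.entr}
For $s\ge0$ and $x>0$ put $\varrho:=s\vee x$ and
$v(s,x):=\varrho^p\E_{s,x}[h(y(\varrho)/\varrho);\tau>\varrho]$. Let $F$ be a
bounded measurable functional of the path on $[s_0,t]$, where $s_0>0$. Then,
uniformly as $\varrho\to0$,
\begin{equation}\label{entr}
\E_{s,x}[F;\tau>t]=v(s,x)\M_t(F)+o(\varrho^p).
\end{equation}
Moreover, $v(s,x)\le C\varrho^p$ for all $s,x$, and
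\begin{equation}\label{two}
C^{-1}x^p\le\Pr_{s,x}(\tau>1)\le Cx^p\qquad\text{for }0\le s\le x\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu(dz):=\Pr_{s,x}(y(\varrho)/\varrho\in dz,\tau>\varrho)$. By (Y1),
$\mu(w)\le C$ uniformly in $s$ and $x$. Hence
$v(s,x)=\varrho^p\mu(h)\le C\varrho^p$. With
$f(z):=\E_{s_0,s_0z}[F;\tau>t]$, the Markov property and \eqref{gap} give
$$
\E_{s,x}[F;\tau>t]=\mu(K_{s_0/\varrho}f)
=(\varrho/s_0)^p\big(\mu(h)\nu(f)+o(1)\big),
$$
which is \eqref{entr}.

If $s\le x\le1$, then $\Pr_{s,x}(\tau>1)=\mu(K_{1/x}1)$ and
$\mu([1/2,\infty))\ge1-\omega(1,1/2)$. By Lemma~\ref{L.gap}, for $u\ge1$ we
have $K_u1\le Cu^{-p}w$ and $H(u,1/2)\ge u^{-p}/C$. This proves \eqref{two}.
\end{proof}

Proposition~\ref{P.lim} follows. Indeed, (i) is contained in \eqref{gap}, and
(iv) in Lemma~\ref{L.p}. The convergence in (ii) and the bounds on $\Psi$ are
the case $s=0$ of Lemma~\ref{L.entr}. Finally, $h(x)=v(1,x)\le Cx^p$ for
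$x\ge1$.

\section{Proof of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}

\subsection{Upper bounds}
If $t_r\to t\ge0$, then $z_r(t_r)\Rightarrow Y(t)$ by \eqref{ass}. The
characteristic function of $\xi$ has no zeros. So, by independence,
$z_r(t_r)-z_r(s_r)\Rightarrow Y(t)-Y(s)$ whenever $s_r\le t_r$, $s_r\to s$ and
$t_r\to t$. This gives the convergence of finite-dimensional distributions and
$$
\lim_{\delta\to0}\limsup_{r\to\infty}
\sup_{|u-v|\le\delta,\ u,v\le t}\Pr(|z_r(u)-z_r(v)|>\ee)=0.
$$
By Skorokhod's theorem \cite{Sk57}, for processes with independent increments
these two properties imply
\begin{equation}\label{fclt}
z_r\Rightarrow Y\quad\text{in }D[0,t]\text{ for every }t>0.
\end{equation}
Define $\omega_r(s,\delta)$ as $\omega(s,\delta)$, with $z_r$ in place of $Y$.
Then $\limsup_r\omega_r(s,\delta)\le\omega(s,\delta)$. We shall also use that
\begin{equation}\label{incr}
\max_{k\le n(r)}|Z_k-Z_{k-1}-X_k|=o(r),
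\end{equation}
which follows from $g_k-g_{k-1}=o(b_k)$.

For $0<s\le1$ introduce
\begin{gather*}
A_r:=\{T_g>n(r)\},\qquad
\rho_{r,s}(dx):=\frac{\Pr(z_r(s)\in dx,\,A_{sr})}{Q(r)},\\
E_{r,s}(\delta):=\{Z_k>\delta r\text{ and }T_g>k\text{ for some }k\le n(sr)\}.
\end{gather*}
The Markov property at the first passage above $\delta r$ gives
\begin{equation}\label{ott}
(1-\omega_r(s,\delta/2))\Pr(E_{r,s}(\delta))
\le Q(r)\rho_{r,s}((\delta/2,\infty)).
\end{equation}
The Harris inequality gives, for $t\ge1$ and $x>0$,
\begin{equation}\label{fkg}
Q(tr)\ge Q(r)\,\Pr(z_r(1)>x)\,
\Pr\Big(\inf_{1\le u\le t}(z_r(u)-z_r(1))>-x\Big).
\end{equation}

\begin{lemma}\label{L.up}
For all $s\in(0,1]$ and $\delta>0$, with $C$ independent of $s$,
\begin{gather}
\limsup_rQ(sr)/Q(r)\le Cs^{-p},\label{up1}\\
\lim_{\kappa\to0}\limsup_r\rho_{r,s}((0,\kappa])=0,\label{up2}\\
\limsup_r\Big(\frac{\Pr(E_{r,1}(\delta))}{Q(r)}
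+\Lambda_{r,1}((\delta,\infty))\Big)<\infty.\label{up3}
\end{gather}
\end{lemma}

\begin{proof}
Taking $x=1$ in \eqref{fkg}, we get
$$
\liminf_rQ(tr)/Q(r)\ge\Pr(\xi>c+1)H(t,1)\ge t^{-p}/C,
$$
which is \eqref{up1}. Next,
$$
\rho_{r,s}((0,\kappa])\le\frac{Q(sr/2)}{Q(r)}
\sup_x\Pr\big(x<z_r(s)-z_r(s/2)\le x+\kappa\big).
$$
So \eqref{up2} follows from \eqref{up1} and (Y1).

The first term in \eqref{up3} is bounded by \eqref{ott}. For the second,
consider the events
$$
\Big\{T_g\ge k,\ X_k>\delta r,\ \max_{k\le i,j\le n(r)}|Z_i-Z_j|<\delta r/2\Big\},
\qquad k\le n(r).
$$
For large $r$, by \eqref{incr}, they are disjoint and contained in $A_r$.
Hence
$$
(1-\omega_r(1,\delta/2))\Lambda_{r,1}((\delta,\infty))\le1.
\qedhere
$$
\end{proof}

For large $r$ we also have, by \eqref{incr},
\begin{equation}\label{tails}
\sum_{k\le n(sr)}\Pr(X_k>\delta r)
\le-\log\Pr\Big(\max_{k\le n(sr)}X_k\le\delta r\Big)
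\le-\log(1-\omega_r(s,\delta/2)).
\end{equation}
If $\xi$ has no positive jumps, the middle term tends to zero by \eqref{fclt}.
In that case \eqref{up1} gives, for each fixed $s$,
\begin{equation}\label{nojump}
0\le(\Lambda_{r,1}-\Lambda_{r,s})((\delta,\infty))
\le\frac{Q(sr)}{Q(r)}\sum_{k\le n(r)}\Pr(X_k>\delta r)\to0.
\end{equation}
This proves the equivalence of \eqref{J} and \eqref{J0}.

\subsection{One large jump}

\begin{lemma}\label{L.jump}
For every test function $\ff$,
$$
\lim_{s\to0}\limsup_{r\to\infty}|\rho_{r,s}(\ff)-\Lambda_{r,s}(\ff)|=0.
$$
\end{lemma}

\begin{proof}
We may assume that $|\ff|\le1$ and that $\ff=0$ on $(-\infty,\delta]$. Let
$\ff^*$ be the modulus of continuity of $\ff$. Fix $\ee<\delta/6$ and put
$$
m:=n(sr),\qquad \sigma:=\min\{k:Z_k>\ee r\},\qquad
E:=E_{r,s}(\ee)=\{\sigma\le m,\,T_g>\sigma\}.
$$
Let $r$ be so large that the maximum in \eqref{incr} is at most $\ee r$. We
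have
$$
Q(r)\rho_{r,s}(\ff)=\E[\ff(Z_m/r);T_g>m,\,E].
$$
On $E$ we have $0\le Z_{\sigma-1}\le\ee r$. Given $E$, with probability at
least $1-\omega_r(s,\ee)$ the walk oscillates by less than $\ee r$ between
$\sigma$ and $m$. In that case $T_g>m$ and $|Z_m-X_\sigma|\le3\ee r$. Then
$\ff(Z_m/r)$ and $\ff(X_\sigma/r)$ differ by at most $\ff^*(3\ee)$, and both
vanish unless $X_\sigma>\delta r/2$. Therefore
\begin{multline}\label{j1}
\big|Q(r)\rho_{r,s}(\ff)-\E[\ff(X_\sigma/r);E]\big|\\
\le2\omega_r(s,\ee)\Pr(E)+\ff^*(3\ee)Q(r)\Lambda_{r,1}((\delta/2,\infty)).
\end{multline}

If $k\le m$, $T_g\ge k$, $\sigma\ge k$ and $X_k>\delta r$, then
$\sigma=k<T_g$. Hence
$$
\E[\ff(X_\sigma/r);E]=\sum_{k\le m}\Pr(T_g\ge k,\sigma\ge k)\,\E\ff(X_k/r).
$$
Since $\{T_g\ge k,\sigma<k\}\subset E$ for $k\le m$, it follows that
\begin{equation}\label{j2}
\big|\E[\ff(X_\sigma/r);E]-Q(r)\Lambda_{r,s}(\ff)\big|
\le\Pr(E)\sum_{k\le m}\Pr(X_k>\delta r).
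\end{equation}
Divide \eqref{j1} and \eqref{j2} by $Q(r)$, and let $r\to\infty$ and then
$s\to0$. By \eqref{up3} and \eqref{tails}, the resulting bound is
$C\ff^*(3\ee)$, with $C$ independent of $\ee$. It remains to let $\ee\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Fix $0<s_0\le t$ and a bounded continuous functional $F$ on
$D([s_0,t],[-\infty,\infty])$. For $0\le s\le s_0\wedge1$ put
$\Phi_s(x):=\E_{s,x}[F;\tau>t]$.

Let $x_r\to x\in(0,\infty]$. By \eqref{fclt}, (Y3) and the continuous mapping
theorem, the analogue of $\Phi_s(x_r)$ for the process $z_r$ tends to
$\Phi_s(x)$. So this convergence is uniform on each $[\kappa,\infty]$,
$\kappa>0$, and $\Phi_s$ is continuous on $(0,\infty]$. In the same way,
$\Phi_s\to\Phi_0$ uniformly on each $[\kappa,\infty]$ as $s\to0$. The Markov
property, \eqref{up1} and \eqref{up2} now give, for fixed $s>0$,
\begin{equation}\label{markov}
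\frac{\E[F(z_r);A_{tr}]}{Q(r)}=\rho_{r,s}(\Phi_s)+o(1),\qquad r\to\infty.
\end{equation}
For $F=1$ and $t=1$ the left-hand side equals $1$. Combining this case with
\eqref{two} for $x\ge s$, and using \eqref{up1} for $x<s$, we obtain
\begin{equation}\label{mass}
\limsup_r\int_{(0,1]}(s\vee x)^p\rho_{r,s}(dx)\le C,
\end{equation}
with $C$ independent of $s$.

By \eqref{up3} we can pass to a subsequence along which $\Lambda_{r,1/i}$
converges vaguely on $(0,\infty]$ for every $i\ge1$. The limits decrease in
$i$ to a measure $\Lambda$. Since $\Lambda_{r,s}$ is monotone in $s$, we have
\eqref{Lam}.

Let $\chi_\delta$ be continuous with
$\I_{[0,\delta/2]}\le\chi_\delta\le\I_{[0,\delta]}$. In the rest of this
proof, $o^*(1)$ denotes a term whose absolute value tends to zero when we take
upper limits first in $r$ along the subsequence, then as $s\to0$, and then as
$\delta\to0$. By Lemma~\ref{L.jump} and \eqref{Lam},
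$$
\rho_{r,s}((1-\chi_\delta)\Phi_s)=\Lambda((1-\chi_\delta)\Phi_0)+o^*(1).
$$
By \eqref{entr} and \eqref{mass},
$$
\rho_{r,s}(\chi_\delta\Phi_s)=a_{r,s,\delta}\M_t(F)+o^*(1),\qquad
a_{r,s,\delta}:=\int\chi_\delta(x)v(s,x)\rho_{r,s}(dx)\ge0.
$$
Substituting into \eqref{markov}, we arrive at
$$
\frac{\E[F(z_r);A_{tr}]}{Q(r)}
=a_{r,s,\delta}\M_t(F)+\Lambda((1-\chi_\delta)\Phi_0)+o^*(1).
$$
The numbers $a_{r,s,\delta}$ do not depend on $F$ or $t$. The choice $F=1$,
$t=1$ shows that $\Lambda(\Psi)\le1$ and $a_{r,s,\delta}=a+o^*(1)$. In general
$|\Phi_0|\le C\Psi(\cdot/t)\le C'\Psi$ by Proposition~\ref{P.lim}(iii). Hence,
by dominated convergence,
$$
\frac{\E[F(z_r);A_{tr}]}{Q(r)}\to a\M_t(F)+\Lambda(\Phi_0).
$$
For $F=1$ this is \eqref{ratio}, and for $t=1$ it is the convergence to
\eqref{mix}.

\subsection{Proof of Theorem~\ref{T1}}
For $\delta\le1$, $s\le\delta/2$ and large $r$,
$$
\Lambda_{r,s}((\delta,\infty))
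=\frac{Q(\delta r)}{Q(r)}\Lambda_{\delta r,s/\delta}((1,\infty)),\qquad
\Lambda_{r,s}((1,\infty))\le\Lambda_{b_{n(r)},2s}((1,\infty)).
$$
Together with \eqref{up1} and the monotonicity in $s$, these relations show
that (a) holds if and only if $\Lambda=0$ for every subsequence in
Theorem~\ref{T3}.

(a)$\Rightarrow$(d). By Theorem~\ref{T3}, the conditioned process converges to
$\M$ on each $[s,1]$. By \eqref{ott} and Lemma~\ref{L.jump}, for every
$\delta>0$,
$$
\lim_{s\to0}\limsup_r\Pr\Big(\sup_{u\le s}|z_r(u)|>\delta\,\Big|\,A_r\Big)
\le\lim_{s\to0}\limsup_r\frac{\Pr(E_{r,s}(\delta))}{Q(r)}=0.
$$
Since $y(0+)=0$ under $\M$, the convergence holds in $D[0,1]$.

(d)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(b). We have $\rho_{r,1}\Rightarrow\nu$. For $t\ge1$, relation
\eqref{markov} with $s=1$ and $F=1$ gives
$Q(tr)/Q(r)\to\nu(K_t1)=t^{-p}$.

(b)$\Rightarrow$(a). For any subsequence in Theorem~\ref{T3}, relation
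\eqref{ratio} and Proposition~\ref{P.lim}(iii) give
$$
1-a=\int t^p\Psi(x/t)\Lambda(dx)\le C\int(x\wedge t)^p\Lambda(dx),\qquad t>0.
$$
The last integral is finite for $t=1$, so it tends to zero as $t\to0$. Thus
$\Lambda(\Psi)=1-a=0$, and $\Lambda=0$.

\subsection{Proof of Theorem~\ref{T2}}
Let $p<q<q^*$. Then $\E(z_r(t)^+)^q\le Ct^q$ for $r,t\ge1$. Choose $x_0$ with
$\Pr(z_r(1)\ge-x_0)\ge1/2$ for all $r\ge1$. By independence,
$$
\E((z_r(t)-z_r(1)-x_0)^+)^q\le2\E(z_r(t)^+)^q,
$$
and so
\begin{equation}\label{mom}
\E((z_r(t)-z_r(1))^+)^q\le Ct^q,\qquad r,t\ge1.
\end{equation}
The function $m(r):=\E[z_r(1)^q\mid A_r]$ is locally bounded on $[1,\infty)$.
Since $A_{tr}\subset A_r$, inequality \eqref{mom} gives
$$
m(tr)\le\frac{Q(r)}{Q(tr)}\,2^q\big(t^{-q}m(r)+C\big).
$$
By \eqref{up1} and $q>p$, we can fix $t$ such that $m(tr)\le m(r)/2+C'$ for
all large $r$. Hence
\begin{equation}\label{ui}
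\sup_{r\ge1}\E[z_r(1)^q\mid A_r]<\infty.
\end{equation}
By the Markov inequality and \eqref{up1},
$$
\limsup_r\rho_{r,s}((\delta,\infty))
\le\limsup_r\frac{Q(sr)}{Q(r)}\Big(\frac s\delta\Big)^qm(sr)
\le C\delta^{-q}s^{q-p}.
$$
Now Lemma~\ref{L.jump} yields (a). The function $h$ is monotone,
$h(x)\le C(1+x^p)$, and $\nu$ has a density. So (c) and \eqref{ui} imply that
$\E[h(z_r(1))\mid A_r]\to\nu(h)=1$. This is \eqref{main}.

Conversely, assume (b) and let $q<p$. Take $t=x\ge1$ in \eqref{fkg}. The last
factor there is at least $1-\omega_{xr}(1,1)$. By Potter's bounds
\cite[Theorem 1.5.6]{BGT}, for all large $r$ and all $x\ge1$,
$$
\Pr(z_r(1)>x)\le CQ(xr)/Q(r)\le C'x^{-q}.
$$
Thus, for each $q'<p$, the moments $\E(S_n^+/b_n)^{q'}$ are bounded for large
$n$. By independence they are then finite for all $n$. Hence $q^*\ge p$.

\section{Identically distributed increments and the function $U_g$}

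\subsection{Proof of Theorem~\ref{T4}}
(i) It is classical that $b_n$ is regularly varying with index $1/\alpha$ and
that $\sup_n\E|S_n/b_n|^q<\infty$ for $q<\alpha$; see \cite{IL71}. Clearly,
$q<q^*$ implies $\E(X_1^+)^q<\infty$.

Now let $q>\alpha$ and $\E(X_1^+)^q<\infty$. Put
$M_n:=\max_{k\le n}S_k^+/b_n$. We use Hoffmann-J{\o}rgensen's argument. By
tightness there is $x_0$ such that, for every $n$, the oscillation of the walk
up to time $n$ exceeds $x_0b_n$ with probability at most $3^{-q}/2$. Stopping
at the first passage above $xb_n$, we get
$$
\Pr(M_n>3x)\le n\Pr(X_1>xb_n)+\tfrac12\,3^{-q}\Pr(M_n>x),\qquad x\ge x_0.
$$
Integration against $qx^{q-1}dx$ gives
$$
\tfrac12\,3^{-q}\E M_n^q\le x_0^q+nb_n^{-q}\E(X_1^+)^q=O(1).
$$
This proves the formula for $q^*$. The remaining claims follow from
Theorem~\ref{T2}, Proposition~\ref{P.lim}(iv) and $p(1)=2$.

(ii) Write $\overline F(x):=\Pr(X_1>x)$. Then
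$$
\Lambda_{r,s}((x,\infty))=\frac{\overline F(xr)\,\E[T_g\wedge n(sr)]}{Q(r)}.
$$
So every measure $\Lambda$ in Theorem~\ref{T3} has the form
$\Lambda(dx)=\lambda\beta x^{-\beta-1}dx$ with $\lambda\ge0$. If $\beta\ge p$,
then $\Lambda(\Psi)\le1$ and $\Psi(x)\asymp x^p\wedge1$ force $\lambda=0$.
Hence (a) holds.

Let $\beta<p$. Since $\beta\ge\alpha$, Proposition~\ref{P.lim}(iv) shows that
$\xi$ has no positive jumps. By \eqref{nojump}, along the subsequence,
$$
\lambda=\lim\frac1{\ell(r)},\qquad\text{where }\
\ell(r):=\frac{Q(r)}{\overline F(r)\,\E[T_g\wedge n(r)]}.
$$
We claim that $\ell$ is bounded on $[b_1,\infty)$. It is locally bounded. If
it were unbounded, there would be a sequence $r\to\infty$ with
$\ell(r)\to\infty$ and $\ell(r)\ge\frac12\sup_{b_1\le u\le r}\ell(u)$. Along a
subsequence we would have $\lambda=0$ and $a=1$. Then, by \eqref{ratio},
$$
2\ge\liminf\ell(tr)/\ell(r)\ge t^{\beta-p}\qquad\text{for all }t<1,
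$$
which is impossible.

Thus $Q(tr)\le C\overline F(tr)\E[T_g\wedge n(r)]$ for fixed $t<1$ and large
$r$. For any subsequence, \eqref{ratio} now gives
$at^{-p}\le C\lambda t^{-\beta}$. Letting $t\to0$, we get $a=0$, that is,
$\lambda C_\beta=1$. The limit does not depend on the subsequence, so
$\ell(r)\to C_\beta$. All claims follow from Theorems~\ref{T1} and \ref{T3}.

\subsection{Proof of Theorem~\ref{T5}}
The Lyapunov condition holds, so $\xi$ is normal. We use the following
consequence of Sakhanenko's estimate \cite[Theorem 1]{Sakh06}. For every $n$
and $x>0$ there is a coupling in which the broken line through the points
$(B_k^2,S_k)$, $k\le n$, deviates from $W$ by more than $x$ with probability at
most $C(\delta)x^{-2-\delta}\sum_{k\le n}\E|X_k|^{2+\delta}$. The same quantity
bounds $\Pr(\max_{k\le n}|X_k|>x)$. Moreover,
$$
B_k-B_{k-1}\le(\E X_k^2)^{1/2}=O(B_k^{1-\gamma/(2+\delta)}).
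$$
Hence there is $\eta>0$ such that, for large $r$ and $\ee:=r^{-\eta}$, one can
achieve
\begin{equation}\label{coup}
\Pr\Big(\sup_{1\le u\le2}|z_r(u)-z_r(1)-Y(u)+Y(1)|>\ee\Big)\le\ee.
\end{equation}

Fix $q\in(p,q^*)$, put $h:=0$ on $(-\infty,0]$, and define
$$
\Gamma_r(x):=\E\Big[h\Big(\frac{x+z_r(2)-z_r(1)}2\Big);\
x+\inf_{1\le u\le2}(z_r(u)-z_r(1))>0\Big].
$$
Outside the event in \eqref{coup}, the walk started at $x$ lies between the
paths of $Y$ started at $x-\ee$ and at $x+\ee$. By the H\"older inequality and
\eqref{mom}, that event contributes at most $C(1+x^p)\ee^{1-p/q}$ to each of
the three expectations. Since $h$ is monotone and $2^pK_2h=h$, we obtain
$$
h(x-\ee)-C(1+x^p)\ee^{1-p/q}\le2^p\Gamma_r(x)\le h(x+\ee)+C(1+x^p)\ee^{1-p/q}.
$$
Recall that $h$ is a multiple of $\psi_p(\cdot+c)$ on $(0,\infty)$. We have
$\psi_p(c)=0$, $\psi_p'=p\psi_{p-1}$ and $\psi_{p-1}(x)\sim x^{p-1}$ as
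$x\to\infty$. Therefore $|h(x\pm\ee)-h(x)|\le C\ee(1+x^p)$.

Put $\widetilde U(r):=r^p\E[h(z_r(1));A_r]$. By \eqref{main},
$\widetilde U(r)\sim U_g(r)$. The Markov property and \eqref{ui} give
$$
|\widetilde U(2r)-\widetilde U(r)|
\le r^p\E\big[|2^p\Gamma_r(z_r(1))-h(z_r(1))|;A_r\big]
\le Cr^{-\eta(1-p/q)}\widetilde U(r).
$$
So $\widetilde U(2^j)$ has a finite positive limit. As $U_g$ is slowly
varying, $U_g(r)$ tends to the same limit.

\begin{thebibliography}{99}

\bibitem{AD09} F. Aurzada and S. Dereich,
Small deviations of general L\'evy processes,
\emph{Ann. Probab.} \textbf{37} (2009), 2066--2092.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels,
\emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Br67} L. Breiman,
First exit times from a square root boundary,
\emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol. II, Part 2
(1967), 9--16.

\bibitem{CV23} N. Champagnat and D. Villemonais,
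General criteria for the study of quasi-stationarity,
\emph{Electron. J. Probab.} \textbf{28} (2023).

\bibitem{DSTW} D. Denisov, A. Sakhanenko, S. Terveer and V. Wachtel,
Random walks with square-root boundaries: the case of exact boundaries
$g(t)=c\sqrt{t+b}-a$, arXiv:2501.04554.

\bibitem{DSW18} D. Denisov, A. Sakhanenko and V. Wachtel,
First-passage times for random walks with nonidentically distributed
increments, \emph{Ann. Probab.} \textbf{46} (2018), 3313--3350;
arXiv:1611.00493.

\bibitem{DSW19} D. Denisov, A. Sakhanenko and V. Wachtel,
First-passage times over moving boundaries for asymptotically stable walks,
\emph{Theory Probab. Appl.} \textbf{63} (2019), 613--633.

\bibitem{DW26} D. Denisov and V. Wachtel,
Fluctuations of discrete-time random walks, arXiv:2602.18081.

\bibitem{DIM77} R. T. Durrett, D. L. Iglehart and D. R. Miller,
Weak convergence to Brownian meander and Brownian excursion,
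\emph{Ann. Probab.} \textbf{5} (1977), 117--129.

\bibitem{GP83} P. Greenwood and E. Perkins,
A conditioned limit theorem for random walk and Brownian local time on square
root boundaries, \emph{Ann. Probab.} \textbf{11} (1983), 227--261.

\bibitem{HM11} M. Hairer and J. C. Mattingly,
Yet another look at Harris' ergodic theorem for Markov chains,
\emph{Progr. Probab.} \textbf{63}, Birkh\"auser, 2011, 109--117.

\bibitem{HKW20} G. Hinrichs, M. Kolb and V. Wachtel,
Persistence of one-dimensional AR(1)-sequences,
\emph{J. Theoret. Probab.} \textbf{33} (2020), 65--102.

\bibitem{IL71} I. A. Ibragimov and Yu. V. Linnik,
\emph{Independent and Stationary Sequences of Random Variables},
Wolters-Noordhoff, 1971.

\bibitem{Sakh06} A. I. Sakhanenko,
Estimates in the invariance principle in terms of truncated power moments,
\emph{Siberian Math. J.} \textbf{47} (2006), 1113--1127.

\bibitem{Sakh23} A. I. Sakhanenko,
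On first-passage times for symmetric random walks without Lindeberg condition,
\emph{Sib. \`Elektron. Mat. Izv.} \textbf{20} (2023), 86--99.

\bibitem{Si01} T. Simon,
Sur les petites d\'eviations d'un processus de L\'evy,
\emph{Potential Anal.} \textbf{14} (2001), 155--173.

\bibitem{Sk57} A. V. Skorokhod,
Limit theorems for stochastic processes with independent increments,
\emph{Theory Probab. Appl.} \textbf{2} (1957), 138--171.

\bibitem{U80} K. Uchiyama,
Brownian first exit from and sojourn over one sided moving boundary and
application, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{54} (1980), 75--116.

\end{thebibliography}

\end{document}
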